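\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\textup{FO}[\Gamma,\le]}
\newcommand{\FOt}{\textup{FO}^3[\Gamma,\le]}
\newcommand{\PDL}{\textup{PDL}_{\mathsf{sf}}[\Gamma,\le]}
\newcommand{\PDLm}{\textup{PDL}_{\mathsf{sf}}[\Gamma,\le,\mathsf{loop},
  \mathsf{c1},\mathsf{c2},\mathsf{c3},\mathsf{c4}]}
\newcommand{\Frag}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\test}[1]{\{#1\}?}
\newcommand{\dia}[1]{\langle #1 \rangle}
\newcommand{\Loop}[1]{\mathsf{loop}(#1)}
\newcommand{\True}{\mathit{true}}

\title{A short proof of $\text{FO}=\text{FO}^3$ for linear orders\\
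with interval-preserving relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fortin proved that, over linear orders with unary predicates and
  interval-preserving binary relations, first-order logic translates
  effectively into positive boolean combinations of formulas from a fragment
  of star-free Propositional Dynamic Logic. The three-variable property
  follows. We give a shorter proof, for the same structures and the same
  fragment. On its domain and range, an interval-preserving relation is the
  intersection of four relations that are monotone in both arguments. Once the
  atomic formulas are rewritten in this way, the translation involves only
  upward and downward closed sets, and needs no closure property of
  interval-preserving relations.
\end{abstract}

\section{Introduction}

A class of structures has the \emph{$k$-variable property} when, over that
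class, $k$ reusable variables suffice to express each first-order formula with
at most $k$ free variables. Linear orders with unary predicates have this
property for $k=3$, as Immerman and Kozen showed using pebble
games~\cite{IK89}. Additional binary relations can destroy it: by a theorem of
Rossman, no $k$ works for finite ordered graphs~\cite{Rossman08}. Some relations
are harmless, however. Antonopoulos, Hunter, Raza and Worrell proved that three
variables are enough for the real line with a linear function~\cite{AHRW15}.

Fortin~\cite{Fortin19} extended both positive results to arbitrary linear orders
with any number of \emph{interval-preserving} relations, a class which contains
all monotone partial functions. Building on work with Bollig and
Gastin~\cite{BFG18}, she derived the three-variable property from a stronger
theorem: an effective translation of first-order formulas into positive boolean
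combinations of formulas from a fragment of star-free Propositional Dynamic
Logic (PDL).

\subparagraph{Contribution.}
We give a simpler proof of this translation theorem
\cite[Theorem~7]{Fortin19}. The original proof rests on the invariant that every
path formula of the fragment is interval-preserving. Much of the work goes into
checking this for intersections and compositions \cite[Lemma~2]{Fortin19} and
for four restricted complement operators \cite[Lemma~5]{Fortin19}. A quantifier
is then eliminated by restricting the order to the common range of the relations
involved, and applying the Helly property of intervals
\cite[Lemmas~12 and~13]{Fortin19}.

Our invariant is that each path formula in the boolean combination \emph{begins
and ends with $\le$ or $\ge$}. We call such a formula a \emph{staircase}. This
invariant is visible in the syntax, so the two closure lemmas disappear. The
restriction to a common range disappears too, and the Helly property reduces to
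the fact that upward closed sets are nested, as are downward closed sets.
Interval preservation is used only once, to express atomic formulas by
staircases. The whole proof consists of three identities, for atoms, negation
and existential quantification (Lemmas~\ref{lem:atoms}, \ref{lem:neg}
and~\ref{lem:exists}), each verified in a few lines. If one only wants the
three-variable property, the second identity and PDL itself can be dropped, and
the quantifier rank grows by at most two (Remark~\ref{rem:direct}).

Several ingredients have earlier sources. The logic, the outline of the induction
and the shape of the formulas in Lemmas~\ref{lem:neg} and~\ref{lem:exists} come
from~\cite{Fortin19,BFG18}. The idea of eliminating a quantifier over monotone
relations by keeping the smallest initial segment and the smallest final segment
is found in Simon \cite[Proposition~4.1]{Simon11}. Moconja and Tanovi\'c
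\cite[Sections~3 and~4]{MT22} extended it to relations of either orientation,
and recorded closure properties like those in Remark~\ref{rem:direct}. These two
papers argue in saturated models, with a symbol for every definable unary set
and every definable monotone relation; their statements do not bound the number
of variables needed to define those symbols. Finally, Lemma~\ref{lem:atoms} is a
positive counterpart of the case distinction in \cite[Lemma~11]{Fortin19}. It
has finite analogues in the description of convex polyominoes by four corner
regions~\cite{CD99}, in quadrant convexity~\cite{BD03}, and in the theory of
connected row-convex constraints~\cite{DBV99}. What we add is the observation
that this decomposition reduces Fortin's theorem to the monotone case, and that
the monotone case can be carried out syntactically inside her fragment. No
result from these papers is assumed below.

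\subparagraph{Outline.}
Section~\ref{sec:relations} describes the structures and decomposes their
relations. Section~\ref{sec:pdl} recalls star-free PDL and introduces
staircases. Section~\ref{sec:translation} contains the theorem, its consequences
and its proof, and Section~\ref{sec:conclusion} some closing comments.

\section{Interval-preserving relations and their quadrants}\label{sec:relations}

We first fix the setting, which is that of~\cite{Fortin19}, and prove the one
fact about interval-preserving relations that we need.

\subparagraph{Interval-preserving relations.}
Let $(A,\le)$ be a linear order. For $R,S\subseteq A\times A$, we denote the
converse of $R$ by $R^{-1}$, and compose from left to right:
$R\cdot S=\{(a,c)\mid \exists b.\ (a,b)\in R\land(b,c)\in S\}$.
The image of $I\subseteq A$ under $R$ is $R(I)$, and $R(a)$ stands for
$R(\{a\})$. For $B\subseteq A$, the notation $a<B$ means that $a<b$ for all
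$b\in B$, and $a>B$ is its dual. An \emph{interval of $B$} is a subset of $B$
that contains every element of $B$ lying between two of its members.

The relation $R$ is \emph{interval-preserving} if, for each interval $I$ of $A$,
the set $R(I)$ is an interval of $R(A)$ and the set $R^{-1}(I)$ is an interval
of $R^{-1}(A)$.

The letters $s,t$ always range over $\{{\le},{\ge}\}$, and $\bar s$ is the order
opposite to $s$. Thus $(a,b)\in s\cdot R\cdot t$ says that $R$ meets a given one
of the four closed quadrants with corner $(a,b)$.

\begin{lemma}\label{lem:atoms}
  Let $R$ be interval-preserving. Then $(a,b)\in R$ if and only if
  $a\in R^{-1}(A)$, $b\in R(A)$, and $(a,b)\in s\cdot R\cdot t$ for all four
  choices of $s,t$.
\end{lemma}

\begin{proof}
  The conditions are necessary, by reflexivity of $\le$. Assume that they hold,
  and let $I=\{a'\mid a'\le a\}$. The two conditions with $s={\ge}$ say that
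  $R(I)$ has an element $\le b$ and an element $\ge b$. As $b\in R(A)$, we get
  $b\in R(I)$, that is, $R^{-1}(b)$ has an element $\le a$. In the same way, the
  two conditions with $s={\le}$ show that $R^{-1}(b)$ has an element $\ge a$.
  Now $R^{-1}(b)$ is an interval of $R^{-1}(A)$, and $a\in R^{-1}(A)$.
  Hence $a\in R^{-1}(b)$.
\end{proof}

\begin{example}
  Let $R=\{(a,a+1)\mid a\in\mathbb{R}\}$. Then ${\le}\cdot R\cdot{\le}$ is
  defined by $a+1\le b$, and ${\ge}\cdot R\cdot{\ge}$ by $a+1\ge b$. The other
  conditions of Lemma~\ref{lem:atoms} hold for all pairs of reals.
\end{example}

\subparagraph{Structures and first-order formulas.}
Fix an infinite set $\mathcal{P}$ of unary predicates and an arbitrary set
$\Gamma$ of binary relation symbols. A \emph{structure} $\M$ is a linear order
$(A,\le)$ with a set $P^\M\subseteq A$ for each $P\in\mathcal{P}$ and an
interval-preserving relation $\alpha^\M$ for each $\alpha\in\Gamma$. Formulas of
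$\FO$ are built from the atoms $P(x)$, $x\le y$, $x=y$ and $\alpha(x,y)$ using
$\lor$, $\lnot$ and $\exists$. Those with at most three variable names, free or
bound, form $\FOt$. The set of free variables of $\Phi$ is $\Free(\Phi)$. We
write $\Phi\equiv\Psi$ when $\Phi$ and $\Psi$ agree in all structures under all
valuations.

\section{Star-free PDL and staircases}\label{sec:pdl}

\subparagraph{Syntax and semantics.}
The star-free variant $\PDL$ of PDL~\cite{FL79} has state formulas $\varphi$ and
path formulas $\pi$:
\begin{align*}
  \varphi &::= P \mid \varphi\lor\varphi \mid \lnot\varphi
    \mid \dia{\pi}\varphi\\
  \pi &::= \alpha \mid {\le} \mid \test{\varphi} \mid \pi^{-1}
    \mid \pi\cdot\pi \mid \pi\cup\pi \mid \pi\cap\pi \mid \pi^{\mathsf c}\,.
\end{align*}
In a structure $\M$, they denote sets $\sem\varphi\subseteq A$ and relations
$\sem\pi\subseteq A\times A$. The symbols $P$, $\alpha$ and $\le$ are
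interpreted by $\M$. Converse, composition and the boolean operations have their
usual meaning, $\pi^{\mathsf c}$ being the complement of $\pi$, and
\[
  \sem{\dia\pi\varphi}=\{a\mid \sem\pi(a)\cap\sem\varphi\neq\emptyset\}\,,
  \qquad
  \sem{\test\varphi}=\{(a,a)\mid a\in\sem\varphi\}\,.
\]
We abbreviate $P\lor\lnot P$ as $\True$, $({\le})^{-1}$ as $\ge$, and
$\dia\pi\True$ as $\dia\pi$. The state formula
$\Loop\pi=\dia{\pi\cap\test\True}$ denotes $\{a\mid(a,a)\in\sem\pi\}$.

\subparagraph{Fortin's fragment.}
Put $\mathsf{l}(\pi)=\test{\dia\pi}\cdot(\pi\cdot{\le})^{\mathsf c}$ and
$\mathsf{r}(\pi)=\test{\dia\pi}\cdot(\pi\cdot{\ge})^{\mathsf c}$. The four
\emph{restricted complements} of $\pi$ are defined on the left below. Each holds
at $(a,b)$ exactly when $\sem\pi(a)$ and $\sem{\pi^{-1}}(b)$ are both nonempty
and the condition on its right is met.
\begin{align*}
  \pi^{\mathsf{c1}}&=\mathsf{l}(\pi)\cap\mathsf{l}(\pi^{-1})^{-1}
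    && b<\sem\pi(a) \ \text{ and }\ a<\sem{\pi^{-1}}(b)\\
  \pi^{\mathsf{c2}}&=\mathsf{l}(\pi)\cap\mathsf{r}(\pi^{-1})^{-1}
    && b<\sem\pi(a) \ \text{ and }\ a>\sem{\pi^{-1}}(b)\\
  \pi^{\mathsf{c3}}&=\mathsf{r}(\pi)\cap\mathsf{l}(\pi^{-1})^{-1}
    && b>\sem\pi(a) \ \text{ and }\ a<\sem{\pi^{-1}}(b)\\
  \pi^{\mathsf{c4}}&=\mathsf{r}(\pi)\cap\mathsf{r}(\pi^{-1})^{-1}
    && b>\sem\pi(a) \ \text{ and }\ a>\sem{\pi^{-1}}(b)
\end{align*}
In particular, all four are disjoint from $\pi$. The target of the translation
is the fragment $\PDLm$, which we call $\Frag$ for short:
\begin{align*}
  \varphi &::= P \mid \varphi\lor\varphi \mid \lnot\varphi
    \mid \dia{\pi}\varphi \mid \Loop\pi\\
  \pi &::= \alpha \mid {\le} \mid \test{\varphi} \mid \pi^{-1}
    \mid \pi\cdot\pi \mid \pi^{\mathsf{c1}} \mid \pi^{\mathsf{c2}}
    \mid \pi^{\mathsf{c3}} \mid \pi^{\mathsf{c4}}\,.
\end{align*}

\subparagraph{Staircases.}
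A \emph{staircase} of type $(s,t)$ is a formula $\sigma=s\cdot\pi\cdot t$, where
$\pi$ is any path formula of $\Frag$. Whatever $\pi$ denotes, transitivity of
the order gives
\begin{equation}\label{eq:mono}
  s\cdot\sem\sigma\cdot t\;\subseteq\;\sem\sigma\,.
\end{equation}
So $\sem\sigma(a)$ is upward closed if $t={\le}$ and downward closed if
$t={\ge}$, while $\sem{\sigma^{-1}}(b)$ is upward closed if $s={\ge}$ and
downward closed if $s={\le}$.

We treat composition as associative, and identify $(s\cdot\pi\cdot t)^{-1}$ with
$\bar t\cdot\pi^{-1}\cdot\bar s$. Thus, if $\sigma,\tau$ are staircases and
$\varphi\in\Frag$, then $\sigma^{-1}$ and $\sigma\cdot\test\varphi\cdot\tau$ are
staircases. The staircase $\top={\le}\cdot{\le}\cdot{\ge}$ denotes $A\times A$,
since any two elements have an upper bound.

\section{Staircases capture first-order logic}\label{sec:translation}

\subparagraph{From star-free PDL to three variables.}
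We write $\varphi(x)$ and $\pi(x,y)$ for first-order formulas expressing
$x\in\sem\varphi$ and $(x,y)\in\sem\pi$, where $x$ and $y$ may be the same
variable. They can be written within any set $V$ of three variables that
contains their arguments. Indeed, atoms and boolean operations translate to
themselves, and with $z\in V$ different from the arguments we put
\begin{align*}
  (\dia\pi\varphi)(x) &:= \exists z.\,\bigl(\pi(x,z)\land\varphi(z)\bigr)
  & \test\varphi(x,y) &:= (x=y)\land\varphi(x)\\
  (\pi_1\cdot\pi_2)(x,y) &:= \exists z.\,\bigl(\pi_1(x,z)\land\pi_2(z,y)\bigr)
  & \pi^{-1}(x,y) &:= \pi(y,x)\,.
\end{align*}

\subparagraph{From first-order logic to staircases.}
For $X=\Free(\Phi)$, the following statement is the main theorem
of~\cite{Fortin19}, with the extra information that the path formulas are
staircases.

\begin{theorem}\label{thm:main}
  Let $\Phi\in\FO$, and let $X\supseteq\Free(\Phi)$ be a finite nonempty set of
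  variables. One can compute a formula equivalent to $\Phi$ which is a positive
  boolean combination of formulas $\sigma(x,y)$, where $x,y\in X$ and
  $\sigma\in\Frag$ is a staircase.
\end{theorem}

We record the consequences first. They are obtained as in~\cite{Fortin19}.

\begin{corollary}\label{cor:three}
  Each $\Phi\in\FO$ is equivalent to a boolean combination of $\FOt$ formulas,
  and to a single $\FOt$ formula if it has at most three free variables.
\end{corollary}

\begin{proof}
  If $\Phi$ is not a sentence, take $X=\Free(\Phi)$. Each $\sigma(x,y)$ is in
  $\FOt$, and when $|X|\le 3$ all of them can be written within the same set
  $V\supseteq X$. If $\Phi$ is a sentence, take $X=\{x\}$ and quantify over $x$
  in the result. (Both quantifiers work on nonempty structures. If the empty
  structure is admitted, choose the one that agrees with $\Phi$ there.)
\end{proof}

\begin{corollary}
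  An $\FO$ formula with one free variable is expressible by a state formula of
  $\Frag$, and one with two free variables by a path formula of $\PDL$.
\end{corollary}

\begin{proof}
  For $X=\{x\}$, use $\sigma(x,x)\equiv\Loop\sigma(x)$. For $X=\{x,y\}$, the
  formulas $\sigma(y,x)$, $\sigma(x,x)$ and $\sigma(y,y)$ say that $(x,y)$
  satisfies $\sigma^{-1}$, $\test{\Loop\sigma}\cdot\top$ and
  $\top\cdot\test{\Loop\sigma}$, respectively. It remains to replace $\lor$ and
  $\land$ by $\cup$ and $\cap$.
\end{proof}

We now turn to the proof of Theorem~\ref{thm:main}, which needs two more
identities.

\subparagraph{Negation.}
For a staircase, a single restricted complement is enough, and the type tells us
which one.

\begin{lemma}\label{lem:neg}
  Let $\sigma$ be a staircase of type $(s,t)$. Let $i=1,2,3,4$ according as
  $(s,t)$ is $({\ge},{\le})$, $({\le},{\le})$, $({\ge},{\ge})$,
  $({\le},{\ge})$. Then
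  \[
    \lnot\sigma(x,y)\;\equiv\;
    (\lnot\dia\sigma)(x)\;\lor\;(\lnot\dia{\sigma^{-1}})(y)\;\lor\;
    (\bar s\cdot\sigma^{\mathsf{c}i}\cdot\bar t)(x,y)\,.
  \]
\end{lemma}

\begin{proof}
  Suppose that $(a,b)\notin\sem\sigma$ and that the first two disjuncts fail, so
  that $\sem\sigma(a)$ and $\sem{\sigma^{-1}}(b)$ are nonempty. A point outside
  an upward closed set is below it, and a point outside a downward closed set is
  above it. Applied to $b\notin\sem\sigma(a)$ and $a\notin\sem{\sigma^{-1}}(b)$,
  this gives $(a,b)\in\sem{\sigma^{\mathsf{c}i}}$. The third disjunct follows by
  reflexivity.

  Conversely, suppose that $(a,b)\in\sem\sigma$. The first two disjuncts fail.
  The third would give $(a',b')\in\sem{\sigma^{\mathsf{c}i}}$ with
  $a'\mathrel{s}a$ and $b\mathrel{t}b'$. But then $(a',b')\in\sem\sigma$
  by~\eqref{eq:mono}, whereas $\sigma^{\mathsf{c}i}$ is disjoint from $\sigma$.
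\end{proof}

\subparagraph{Existential quantifiers.}
Staircase constraints on a variable can be checked two at a time.

\begin{lemma}\label{lem:exists}
  Let $\sigma_1,\dots,\sigma_n$ be staircases, with $n\ge1$, and let $\varphi$
  be a state formula. For any variables $x_1,\dots,x_n$ other than $x$ (not
  necessarily distinct),
  \[
    \exists x.\,\Bigl(\varphi(x)\land\bigwedge_{i}\sigma_i(x_i,x)\Bigr)
    \;\equiv\;
    \bigwedge_{i,j}\,(\sigma_i\cdot\test\varphi\cdot\sigma_j^{-1})(x_i,x_j)\,.
  \]
\end{lemma}

\begin{proof}
  Let $a_i$ be the value of $x_i$, and $S_i=\sem{\sigma_i}(a_i)$. The left side
  says that $\sem\varphi$ meets $\bigcap_i S_i$, and the right side that it
  meets every $S_i\cap S_j$. It therefore suffices to see that $\bigcap_i S_i$
  is one of the sets $S_i\cap S_j$. Each $S_i$ is upward or downward closed, and
  sets of the same kind are comparable under inclusion. So the intersection is
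  unchanged if we keep only the smallest set of each kind that occurs.
\end{proof}

\subparagraph{The translation.}
It remains to apply the three identities along the structure of $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We argue by induction on the size of $\Phi$, for all $X$ at once. State
  formulas $\varphi\in\Frag$ may be used freely in the combination, because
  $\varphi(x)\equiv({\le}\cdot\test\varphi\cdot{\le})(x,x)$.

  This settles the atom $P(x)$. The atom $x\le y$ is equivalent to
  $({\le}\cdot{\le}\cdot{\le})(x,y)$, and $x=y$ to $x\le y\land y\le x$.
  By Lemma~\ref{lem:atoms},
  \[
    \alpha(x,y)\;\equiv\;\dia\alpha(x)\land\dia{\alpha^{-1}}(y)\land
    \bigwedge_{s,t}\,(s\cdot\alpha\cdot t)(x,y)\,.
  \]
  Disjunction is immediate. For $\lnot\Psi$, translate $\Psi$, push the negation
  down to the formulas $\sigma(x,y)$ by De Morgan's laws, and apply
  Lemma~\ref{lem:neg}.

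  For $\exists x.\Psi$, rename $x$ so that $x\notin X$, and translate $\Psi$
  over $X\cup\{x\}$. Put the result in disjunctive normal form. As $\exists$
  distributes over $\lor$, we may treat a single conjunction. Move the conjuncts
  in which $x$ is not free out of the scope of $\exists x$. Merge the conjuncts
  $\sigma(x,x)$ into $\varphi(x)$, where $\varphi$ is the conjunction of the
  corresponding formulas $\Loop\sigma$, or $\True$ if there are none. After
  taking converses where needed, every other conjunct has the form $\sigma(y,x)$
  with $y\in X$. We can assume that there is at least one, by adding $\top(y,x)$
  for some $y\in X$. Lemma~\ref{lem:exists} now removes the quantifier and
  yields a conjunction of staircases with arguments in $X$.

  Every step is an explicit rewriting, so the translation is computable.
\end{proof}

\begin{remark}\label{rem:direct}
  Corollary~\ref{cor:three} can be proved without PDL and without
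  Lemma~\ref{lem:neg}. Call a formula $\theta(x,y)$, with $x,y$ distinct,
  \emph{monotone of type $(s,t)$} if the relation it defines
  satisfies~\eqref{eq:mono} in every structure. Its negation is then monotone of
  type $(\bar s,\bar t)$, and its converse of type $(\bar t,\bar s)$. Call an
  $\FOt$ formula \emph{basic} if it is monotone or has at most one free
  variable. Then \emph{every formula of quantifier rank $q$ is equivalent to a
  boolean combination of basic formulas of rank at most $q+2$, with no new free
  variables.}

  For atoms this follows from Lemma~\ref{lem:atoms}, since
  $s\cdot\alpha\cdot t$ is defined by
  $\exists z.\,(x\mathrel{s}z\land\exists x.\,(\alpha(z,x)\land x\mathrel{t}y))$.
  Boolean connectives need no work. As basic formulas are closed under negation,
  disjunctive normal form reduces the existential case to
  $\exists x.\,(\psi(x)\land\bigwedge_{i=1}^n\theta_i(x_i,x))$, with
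  $\psi\in\FOt$ and $\theta_i$ basic and monotone of type $(s_i,t_i)$. If $n=0$,
  this formula is basic. Otherwise, by the proof of Lemma~\ref{lem:exists}, it
  is equivalent to the conjunction of the formulas
  \[
    \exists x.\,\bigl(\theta_i(x_i,x)\land\psi(x)\land\theta_j(x_j,x)\bigr)\,.
  \]
  Each of these is in $\FOt$ after renaming bound variables. It is monotone of
  type $(s_i,\bar s_j)$ if $x_i$ and $x_j$ are distinct, and has at most one
  free variable otherwise. This step raises the rank by at most one.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Fortin's translation can be obtained without showing that any compound formula
is interval-preserving. The hypothesis serves only to split each atomic relation
into two unary conditions and four staircases, and the rest of the argument uses
nothing but the linear order. The same proof therefore applies to any class of
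linearly ordered structures in which each atom $\alpha(x,y)$ is equivalent to a
boolean combination of staircases with arguments in $\{x,y\}$.

\end{document}
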